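# A short proof that countably many 1-Lipschitz functions cover an uncountable square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś and Vejnar found countably many continuous self-maps of the Cantor space such that every maximal square covered by their graphs and inverses is uncountable. Using forcing and Keisler's completeness theorem, they also showed that countably many 1-Lipschitz maps cover some uncountable square. We prove the first theorem by a single diagonal formula. We then give a short elementary proof of a statement containing both theorems: the maps can be 1-Lipschitz while every maximal covered square is uncountable. The tool is a pairing function with $\langle n,m\rangle<m$.

## 1. Known results and what is new

Let $\mathcal F$ be a family of self-maps of a set. Call a subset $S$ **covered** by $\mathcal F$ if
$$S\times S\subseteq\bigcup_{f\in\mathcal F}(f\cup f^{-1}).$$
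That is, for all $x,y\in S$, equal or not, some $f\in\mathcal F$ satisfies $f(x)=y$ or $f(y)=x$. By Zorn's lemma, every covered set lies in a covered set that is maximal under inclusion.

Put $\mathbb N=\{1,2,\dots\}$. We identify the Cantor space $2^{\mathbb N}$ with the set of subsets of $\mathbb N$. Its standard metric is $d(x,y)=2^{-\min(x\triangle y)}$ for $x\ne y$.

Sierpiński [5] showed that a set of size $\aleph_1$ is covered by countably many functions. Kubiś and Vejnar proved two topological versions. The first is their main theorem.

**Theorem A** [3, Theorem 2.1]. *There is a countable family of continuous self-maps of $2^{\mathbb N}$ for which every maximal covered set is uncountable.*

**Theorem B** [3, Theorem 3.1]. *There is a countable family of 1-Lipschitz self-maps of $2^{\mathbb N}$ for which some covered set is uncountable.*

### Previous proofs

The proof of Theorem A in [3] has two steps. It first stores a given countable set in disjoint blocks of coordinates of one point. It then uses a spare block and a cardinality argument to make that point new. Kunen's version [4, §2] also consists of a coding step and a cardinality argument.

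The proof of Theorem B in [3] builds a forcing notion, proves that it is ccc, and applies Keisler's completeness theorem. The authors state that they know no direct construction.

Kunen [4, Theorem 1.2] later covered an uncountable set of reals by countably many $C^\infty$ functions. His maps are 1-Lipschitz when read on the Cantor space, and his construction is the simplest earlier proof of Theorem B that I know. It cuts the coordinates into rapidly growing blocks, applies a pairing function of quadratic growth inside each block, and shifts by two blocks. It then works with points whose supports in the blocks have "tiny" growth. To code countably many such points, it dominates their growth rates by one tiny function, truncates the code accordingly, and checks that each point suffers only finitely many errors.

### This paper

Section 2 proves Theorem A in one step. The formula that codes the given points also makes the code new, so the spare block and the cardinality argument disappear. The original proof was already short, and this saving is modest.

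The larger simplification is in Section 3, which proves Theorems A and B together in the following form. To my knowledge, this statement is new.

**Theorem 1.** *There is a countable family of 1-Lipschitz self-maps of $2^{\mathbb N}$ for which every maximal covered set is uncountable.*

The proof uses no forcing or absoluteness. It also needs none of Kunen's blocks, shifts, growth classes or dominating functions. Its only estimate is the sum of a geometric series, and it quotes no results.

Section 4 deduces the versions for real functions, including Kunen's theorem. It also shows that the earlier Lipschitz families cannot satisfy Theorem 1.

**Credit.** Coding a countable set into one point comes from [3]. Restricting to small points and repairing finitely many errors is Kunen's idea [4]. I also use Cantor's diagonal argument and the standard device of passing to tails of convergent series, as in the proof that summable ideals are P-ideals. The relation between $\langle n,m\rangle$ and $m$ below is the child–parent relation of a binary indexed tree [1].

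## 2. Theorem A in one step

Let $I$ be the set of eventually constant sequences of positive integers. It is countably infinite, so $2^I$ is the Cantor space. Each element of $I$ is uniquely of the form $n^\frown t$, with first term $n\in\mathbb N$ and tail $t\in I$. Let the family consist of the identity and the continuous maps
$$g_n(y)(t)=1-y(n^\frown t)\qquad(n\in\mathbb N).$$

Suppose that $S\subseteq\{x_1,x_2,\dots\}\subseteq 2^I$ is covered. Define $y\in 2^I$ by
$$y(n^\frown t)=1-x_n(t).$$
Then $g_n(y)=x_n$ for every $n$, so $S\cup\{y\}$ is covered. For $t=(n,n,\dots)$ we have $n^\frown t=t$, so the same formula gives $y\neq x_n$. Hence $S$ is not maximal. ∎

The point $y$ is defined explicitly from the list $(x_n)$. So this also proves the choice-free version [3, Theorem 2.2], with no modification.

## 3. Proof of Theorem 1

A map $f$ is 1-Lipschitz if, for every $m$, whether $m\in f(y)$ depends only on $y\cap[1,m]$. We therefore store the fact "$m$ belongs to the $n$-th set" at a position before $m$.

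**Weights and pairing.** Write $m\in\mathbb N$ as $m=2^ja$ with $a$ odd, and give it the weight $w(m)=2^{-j}$. For $x\subseteq\mathbb N$ put $w(x)=\sum_{m\in x}w(m)$. For $2\le n\le j$ define
$$\langle n,m\rangle=m-2^{j-n}=2^{j-n}(2^na-1).$$
This is a positive integer with the following properties.

1. $\langle n,m\rangle<m$.
2. $w(\langle n,m\rangle)=2^n\,w(m)$.
3. $\langle n,m\rangle$ determines $n$ and $m$, and is not a power of $2$.

The first two are immediate. For the third, the odd part $2^na-1$ is at least $3$ and determines $n$ and $a$. The exponent $j-n$ then determines $j$.

**The family.** For $y\subseteq\mathbb N$ and $n\ge2$ put
$$
p_n(y)=\{m\in\mathbb N:\ 2^n\mid m \text{ and } \langle n,m\rangle\in y\},
$$
$$
r(y)=\{m\in y:\ w(y\cap[1,m])\le1\}.
$$
Thus $r(y)$ is the longest initial segment of $y$ of weight at most $1$. In particular, $r(y)=y$ when $w(y)\le 1$. Let $\mathcal F$ consist of $r$ and the countably many maps
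$$f_{n,s}(y)=r\bigl(s\cup p_n(y)\bigr)\qquad(n\ge2,\ s\subseteq\mathbb N\text{ finite}).$$
The map $r$ is 1-Lipschitz by its definition, and $y\mapsto s\cup p_n(y)$ is 1-Lipschitz by property 1. So every member of $\mathcal F$ is 1-Lipschitz.

**No countable covered set is maximal.** Let $S$ be countable and covered. Each $x\in S$ is fixed by a member of $\mathcal F$. Hence $x$ lies in the range of $r$, and $w(x)\le1$. List $S$ as $x_2,x_3,\dots$, padding the list with empty sets if necessary.

Since the series $w(x_n)$ converges, we can write $x_n=s_n\cup t_n$ with $s_n$ finite and $w(t_n)\le4^{-n}$. Every $m\in t_n$ is then divisible by $4^n$, so $\langle n,m\rangle$ is defined. Put
$$y=\{2^n:\ n\ge2,\ 2^n\notin x_n\}\ \cup\ \{\langle n,m\rangle:\ n\ge2,\ m\in t_n\}.$$

By property 2,
$$w(y)\le\sum_{n\ge2}\bigl(2^{-n}+2^n4^{-n}\bigr)=1,$$
so $r(y)=y$. By property 3 we have $p_n(y)=t_n$, so
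$$f_{n,s_n}(y)=r(x_n)=x_n\qquad(n\ge 2).$$
Therefore $S\cup\{y\}$ is covered.

Again by property 3, we have $2^n\in y$ if and only if $2^n\notin x_n$. Hence $y\notin S$, and $S$ is not maximal. ∎

## 4. Two complements

Nothing in this section is needed for Theorems A, B or 1.

### Real functions

The continuous case of the next corollary is the statement in the abstract of [3]. The smooth case is Kunen's theorem.

For the smooth case only, we use the same extension result as Kunen. Call a function $h\colon D\to\mathbb R$ on a compact set $D\subseteq\mathbb R$ *flat* if, for each $q\in\mathbb N$, the ratio $|h(u)-h(v)|/|u-v|^q$ is bounded over distinct $u,v\in D$. Every flat function extends to a $C^\infty$ function on $\mathbb R$. This is a special case of Whitney's extension theorem [6]; see also [2, Lemma 6.4].

**Corollary 2.** *Some uncountable subset of $\mathbb R$ is covered by countably many continuous functions $\mathbb R\to\mathbb R$. These functions can be taken to be $C^\infty$.*

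*Proof.* Let $X$ be a maximal covered set for the family of Section 3, so $X$ is uncountable. Since $r$ is the identity on $X$, the set $X$ is covered by the identity and the maps $f_{n,s}$.

Define $e(x)=\sum_{m\in x}3^{-m!}$. If $x\ne y$ and $k=\min(x\triangle y)$, then
$$\tfrac12\,3^{-k!}\le|e(x)-e(y)|\le\tfrac32\,3^{-k!}.$$
So $e$ is a homeomorphism of $2^{\mathbb N}$ onto a compact set $D\subseteq\mathbb R$. The set $e[X]$ is covered by the identity and the continuous maps $h_{n,s}=e\circ f_{n,s}\circ e^{-1}$ on $D$. Extend each $h_{n,s}$ linearly across the bounded gaps of $D$, and by constants on the two unbounded gaps. This proves the first assertion.

By property 1, whether $m\in f_{n,s}(y)$ depends only on $y\cap[1,m-1]$. So, with $x,y,k$ as above, $f_{n,s}(x)$ and $f_{n,s}(y)$ agree on $[1,k]$. For $u=e(x)$ and $v=e(y)$ this gives
$$\frac{|h_{n,s}(u)-h_{n,s}(v)|}{|u-v|^q}\le\tfrac32\cdot2^q\cdot3^{-(k+1-q)\,k!}.$$
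For fixed $q$, the right side is bounded in $k$. Thus each $h_{n,s}$ is flat on $D$ and has a $C^\infty$ extension. ∎

### Why $r$ replaces the identity

The Lipschitz constructions in [3] and [4] cover the diagonal with the identity map. No such family can satisfy Theorem 1.

**Proposition 3.** *If a countable family $\mathcal G$ of Lipschitz self-maps of $2^{\mathbb N}$ contains the identity, then some maximal covered set is countable.*

*Proof.* Let $\mu$ be the fair-coin measure on $2^{\mathbb N}$. Take $f\in\mathcal G$ and $c\in\mathbb N$ such that $f$ is $2^c$-Lipschitz. Each of the $2^{k+c}$ cylinders $C$ of length $k+c$ is mapped into a cylinder of length $k$. So the compact set $f[C]$ has measure at most $2^{-k}$.

Let $N_k(x)$ be the number of these cylinders $C$ with $x\in f[C]$. Then $\int N_k\,d\mu\le2^c$. If $f^{-1}(x)$ is infinite, then $N_k(x)\to\infty$. By Fatou's lemma, $f^{-1}(x)$ is finite for almost every $x$.

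Since $\mathcal G$ is countable, we can choose $x$ with $f^{-1}(x)$ finite for all $f\in\mathcal G$. The identity covers $\{x\}$, so $x$ lies in a maximal covered set. That set is contained in the countable set
$$\bigcup_{f\in\mathcal G}\bigl(\{f(x)\}\cup f^{-1}(x)\bigr).\qquad∎$$

## References

[1] P. M. Fenwick, *A new data structure for cumulative frequency tables*, Software: Practice and Experience 24 (1994), 327–336.

[2] J. E. Hart and K. Kunen, *Arcs in the plane*, Topology Appl. 158 (2011); arXiv:0906.2753.

[3] W. Kubiś and B. Vejnar, *Covering an uncountable square by countably many continuous functions*, Proc. Amer. Math. Soc. 140 (2012); arXiv:0710.1402.

[4] K. Kunen, *Forcing and differentiable functions*, Order 29 (2012); arXiv:0912.3733.

[5] W. Sierpiński, *Sur un théorème équivalent à l'hypothèse du continu*, Bull. Int. Acad. Sci. Cracovie, Sér. A (1919), 1–3.

[6] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.

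Theorem and lemma numbers for [2], [3] and [4] refer to the arXiv versions.
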